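\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=14.5cm,textheight=21cm,hmarginratio=1:1,vmarginratio=1:1]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\diff}{\mathrm{d}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Ann}{{\mathbb A}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\Dop}{{\mathbf D}}
\newcommand{\Lop}{{\mathbf L}}
\newcommand{\Pop}{{\mathbf P}}
\newcommand{\Top}{{\mathbf T}}

\begin{document}

\title[Boundary order of polyharmonic functions]
{Boundary order and weighted integrability of polyharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sawtooth theorem of Borichev and Hedenmalm identifies the triples
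$(N,p,\alpha)$ for which some nonzero solution of $\Delta^Nu=0$ on the unit
disk is $p$-integrable against the weight $(1-|z|^2)^\alpha$. Its known proofs
pass through the cellular decomposition of polyharmonic functions. We give a
short direct proof, valid for all $N$ and all $0<p<+\infty$, the critical
exponent included. We divide $u$ by the highest power of $1-|z|^2$ that its
Almansi expansion allows. One Fourier coefficient and one derivative of the
quotient then account for the two slopes of a tooth of the critical curve.
The argument gives a sharp lower bound on every thin annulus at the boundary.
Afterwards, we recover the cellular decomposition as well, by diagonalizing a
single triangular operator.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic notation}
We write $\D(z,\delta)$ for the open disk in $\C$ with center $z$ and radius
$\delta$, and $\D:=\D(0,1)$. Area and arc length are denoted by $\diff A$ and
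$\diff s$, and the complex derivatives by $\partial$ and $\bar\partial$, so
that $\Delta=4\partial\bar\partial$. A \emph{derivative of order $m$} is a
product of $m$ factors, each equal to $\partial$ or $\bar\partial$.
Throughout,
\[
\rho(z):=1-|z|^2 .
\]
The relation $X\lesssim Y$ means that $X\le CY$ for a positive constant $C$,
and $X\asymp Y$ means that $X\lesssim Y\lesssim X$.

\subsection{Polyharmonic functions and the uniqueness problem}
Let $N$ be a positive integer. The complex-valued solutions of $\Delta^Nu=0$
are called \emph{$N$-harmonic}; they are automatically smooth. For
$0<p<+\infty$ and real $\alpha$, let $\PH^p_{N,\alpha}(\D)$ consist of the
$N$-harmonic functions on $\D$ with
\[
\|u\|_{p,\alpha}^p:=\int_\D|u|^p\rho^\alpha\,\diff A<+\infty .
\]
For sufficiently negative $\alpha$, this condition is a weak form of vanishing
Dirichlet data, and one wants to know exactly when it forces $u=0$.

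\subsection{Earlier work}
The harmonic case goes back to Aleksandrov \cite{Ale}. Borichev and Hedenmalm
\cite{BH} settled the problem for every $N$ (Theorem \ref{thm-saw} below).
The obstacle they met is that the terms in the Almansi expansion of $u$ may be
less integrable than $u$. They overcame it by factoring $\rho^N\Delta^N$ into
second order operators $\Lop_\theta$, related to those of Olofsson \cite{Olo},
and building by induction a new expansion, the \emph{cellular decomposition},
whose terms do stay in $\PH^p_{N,\alpha}(\D)$. They then examined the terms
one by one. Liu, Per\"al\"a, and Si \cite{LPS} carried this strategy over to
the ball of $\R^n$, and Klintborg \cite{Kli} derived the decomposition,
without the weights, by algebraic methods and series expansions. We know of no
earlier proof of Theorem \ref{thm-saw} that avoids the decomposition.

\subsection{Remarks on the proof}
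Our observation is that $u$ need not be split into terms at all. It suffices
to write $u=\rho^kw$, where $k$ is the index of the first nonzero Almansi term.
The quotient $w$ has a Fourier coefficient which survives at the boundary, and
it has a nonzero holomorphic or antiholomorphic derivative of order less than
$2(N-k)$. Each fact bounds $w$ from below, and the two bounds together give
the uniqueness assertion. The operators $\Lop_\theta$, their commutation and
factorization identities, the decomposition, and the inductions on $N$ all drop
out. Beyond textbook analysis, we quote only Almansi's theorem.

Several ingredients are not new, although we prove them here. The two lower
bounds are quantitative forms of the ideas behind Propositions 4.11 and 4.12
of \cite{BH}, and the extremal kernels come from Section 5 of that paper. The
interior estimate of Section \ref{sec-HL} is due to Hardy and Littlewood
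\cite{HL} and Fefferman and Stein \cite{FS} for harmonic functions, and to
Pavlovi\'c \cite{Pav} for polyharmonic ones.

\section{The Almansi expansion and the boundary order}

\subsection{The Almansi expansion}
By Almansi's classical theorem \cite[Propositions 1.2 and 1.3]{ACL}, the
$N$-harmonic functions on $\D$ are exactly the polynomials in $|z|^2$ of
degree less than $N$ with harmonic coefficients, and the coefficients are
unique. Equivalently, they are the sums
\begin{equation}
u=v_0+\rho v_1+\cdots+\rho^{N-1}v_{N-1},
\label{eq-Alm}
\end{equation}
with uniquely determined harmonic functions $v_0,\ldots,v_{N-1}$ on $\D$.

\subsection{The boundary order}
We attach to $u$ the position of its first term.

\begin{defn}
The \emph{boundary order} of an $N$-harmonic function $u\not\equiv0$ on $\D$
is the least index $k$ with $v_k\not\equiv0$ in \eqref{eq-Alm}.
\end{defn}

If $u$ has boundary order $k$, then
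\begin{equation}
u=\rho^kw,\qquad w:=v_k+\rho v_{k+1}+\cdots+\rho^{N-k-1}v_{N-1},
\label{eq-w}
\end{equation}
and $w$ is $(N-k)$-harmonic, again by Almansi's theorem.

\section{Main results}

\subsection{The critical curve}
As in \cite{BH}, we put $b_{0,N}(p):=-1-(N-1)p$ and
\[
b_{j,N}(p):=\max\{-1-(N+j-1)p,\,-2+(j-N+1)p\},\qquad j=1,\ldots,N,
\]
and we write $\beta(N,p):=\min_{0\le j\le N}b_{j,N}(p)$. Our goal is the
following result \cite[Theorems 3.1 and 3.2]{BH}.

\begin{thm}[The sawtooth theorem]
$(0<p<+\infty)$ Let $N\ge1$ and $\alpha\in\R$. Then
$\PH^p_{N,\alpha}(\D)=\{0\}$ if and only if $\alpha\le\beta(N,p)$.
\label{thm-saw}
\end{thm}

\subsection{A lower bound on annuli}
For $j=1,\ldots,N$, let
\[
a_{j,N}(p):=
\begin{cases}
b_{j,N}(p),&0<p<1,\\
-1-(N-j)p,&1\le p<+\infty.
\end{cases}
\]
In the second case $a_{j,N}(p)\ge b_{0,N}(p)$, so in both cases
\begin{equation}
a_{j,N}(p)\ge\beta(N,p).
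\label{eq-abeta}
\end{equation}
For $0<\delta<\frac14$, we consider an annulus and its middle circle,
\[
\Ann_\delta:=\{z:\,\delta<1-|z|<3\delta\},\qquad
\Gamma_\delta:=\{z:\,1-|z|=2\delta\}.
\]
The uniqueness part of Theorem \ref{thm-saw} comes from a more precise
statement.

\begin{thm}
$(0<p<+\infty)$ Let $u$ be $N$-harmonic on $\D$, of boundary order $N-j$,
where $1\le j\le N$. Then there is a constant $c=c(u,N,p)>0$ such that
\[
\int_{\Ann_\delta}|u|^p\diff A\ge c\,\delta^{-a_{j,N}(p)}
\]
for all small $\delta>0$. In particular, if $u\in\PH^p_{N,\alpha}(\D)$, then
$\alpha>a_{j,N}(p)$.
\label{thm-order}
\end{thm}

Both theorems are proved in full in Sections \ref{sec-HL} and \ref{sec-proof}.

\subsection{The structure of polyharmonic functions}
Although it is no longer needed for Theorem \ref{thm-saw}, the structure
theorem \cite[Theorems 3.4 and 3.10]{BH} also has a short proof in terms of the
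boundary order, which we supply in Section \ref{sec-cell}. For real $\theta$,
let
\[
\Lop_\theta[w]:=\rho\Delta w+4\theta(z\partial w+\bar z\bar\partial w)
-4\theta^2w .
\]

\begin{thm}[The cellular decomposition]
$(0<p<+\infty)$ Each $u\in\PH^p_{N,\alpha}(\D)$ can be written in exactly one
way as $u=\sum_{k=0}^{N-1}\rho^kw_k$, where
\[
\Delta^{N-k}w_k=0,\qquad \Lop_{N-k-1}[w_k]=0,\qquad
\rho^kw_k\in\PH^p_{N,\alpha}(\D).
\]
The term of index $k$ vanishes for all $u\in\PH^p_{N,\alpha}(\D)$ if and only
if $\alpha\le a_{N-k,N}(p)$.
\label{thm-cell}
\end{thm}

\section{The Hardy--Littlewood estimate}
\label{sec-HL}

\subsection{The estimate on a disk}
We combine a mean value formula with the standard absorption argument
(cf.\ \cite[Lemma 4.2]{BH}). In this section, the constants depend only on
$N$, $p$, and $m$.

\begin{lem}
$(0<p<+\infty)$ If $u$ is $N$-harmonic near the closure of $\D(z,\delta)$, and
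$\Dop$ is a derivative of order $m\ge0$, then
\[
|\Dop u(z)|^p\lesssim\delta^{-2-mp}\int_{\D(z,\delta)}|u|^p\diff A .
\]
\label{lem-HL}
\end{lem}

\begin{proof}
Fix a radial function $\varphi\in C^\infty_c(\D)$ such that
$\int_\D q(|\zeta|^2)\varphi(\zeta)\diff A(\zeta)=q(0)$ for all polynomials
$q$ of degree less than $N$. It exists because we are prescribing the values
of $N$ linearly independent functionals of $\varphi$. Applying \eqref{eq-Alm}
to $\zeta\mapsto u(z+\delta\zeta)$, we see that the mean of this function over
$|\zeta|=t$ equals $q(t^2)$ for one such polynomial, with $q(0)=u(z)$. Hence
\[
u(z)=\delta^{-2}\int u(\xi)\,\varphi\Big(\frac{\xi-z}{\delta}\Big)\diff A(\xi).
\]
The same formula holds at all points close to $z$. Differentiating it gives
the lemma for $p=1$, and H\"older's inequality then gives it for $p>1$.

Let $0<p<1$. After translation and scaling, $\D(z,\delta)=\D$. Put
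\[
I:=\int_\D|u|^p\diff A,\qquad
S:=\sup_{\zeta\in\D}\,(1-|\zeta|)^{2/p}|u(\zeta)|<+\infty .
\]
Given $\zeta\in\D$, let $t:=\frac12(1-|\zeta|)$. Then $|u|\le St^{-2/p}$ on
$\D(\zeta,t)$, so the case $p=1$, $m=0$ yields
\[
|u(\zeta)|\lesssim t^{-2}\int_{\D(\zeta,t)}|u|\,\diff A
\le t^{-2}\big(St^{-2/p}\big)^{1-p}I=t^{-2/p}S^{1-p}I .
\]
Thus $S\lesssim S^{1-p}I$, that is, $S^p\lesssim I$. Finally, the case $p=1$
on $\D(0,\frac12)$ gives $|\Dop u(0)|\lesssim S$.
\end{proof}

\subsection{The estimate on an annulus}
The disks $\D(z,\delta)$ with $z\in\Gamma_\delta$ lie in $\Ann_\delta$, and
the centers of those which contain a given point form an arc of length
$\mathrm{O}(\delta)$. So if $w$ is $N$-harmonic on $\D$ and $\Dop$ has order
$m$, Lemma \ref{lem-HL} and Fubini's theorem show that
\begin{equation}
\max_{\Gamma_\delta}|w|^p\lesssim\delta^{-2}\int_{\Ann_\delta}|w|^p\diff A,
\qquad
\int_{\Gamma_\delta}|\Dop w|^p\diff s\lesssim
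\delta^{-1-mp}\int_{\Ann_\delta}|w|^p\diff A .
\label{eq-ann}
\end{equation}

\section{The weighted integrability of polyharmonic functions}
\label{sec-proof}

\subsection{The two slopes of a tooth}
In this subsection, $\delta$ is small, and the constants may depend on $u$
and on the parameters, but not on $\delta$.

\begin{proof}[Proof of Theorem \ref{thm-order}]
Let $k:=N-j$ and write $u=\rho^kw$ as in \eqref{eq-w}, so that $w$ is
$j$-harmonic. Since $\rho\asymp\delta$ on $\Ann_\delta$,
\[
\int_{\Ann_\delta}|u|^p\diff A\asymp\delta^{kp}I_\delta,
\qquad\text{where}\quad I_\delta:=\int_{\Ann_\delta}|w|^p\diff A .
\]
Now $-a_{j,N}(p)$ equals $kp+1$ for $p\ge1$, and
$kp+\min\{2-p,\,1+(2j-1)p\}$ for $p<1$. We must therefore show that
$I_\delta\gtrsim\delta$ when $p\ge1$, and that both
$I_\delta\gtrsim\delta^{2-p}$ and $I_\delta\gtrsim\delta^{1+(2j-1)p}$ when
$p<1$.

\medskip
\noindent\textsc{Step 1}. \emph{A Fourier coefficient.}
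As $v_l$ is harmonic, the $n$-th Fourier coefficient of
$t\mapsto v_l(re^{\imag t})$ has the form $c_{l,n}r^{|n|}$. Since
$v_k\not\equiv0$, we may fix $n$ with $c_{k,n}\ne0$. The $n$-th Fourier
coefficient of $t\mapsto w(re^{\imag t})$ is
\[
r^{|n|}\sum_{l=k}^{N-1}c_{l,n}(1-r^2)^{l-k},
\]
which tends to $c_{k,n}$ as $r\to1^-$. Consequently,
$\int_{\Gamma_\delta}|w|\,\diff s\gtrsim1$. For $p\ge1$, H\"older's inequality
and \eqref{eq-ann} give
$1\lesssim\int_{\Gamma_\delta}|w|^p\diff s\lesssim\delta^{-1}I_\delta$, as
required. For $p<1$, \eqref{eq-ann} gives
\[
1\lesssim\max_{\Gamma_\delta}|w|^{1-p}\int_{\Gamma_\delta}|w|^p\diff s
\lesssim\big(\delta^{-2}I_\delta\big)^{(1-p)/p}\,\delta^{-1}I_\delta
=\big(\delta^{p-2}I_\delta\big)^{1/p},
\]
so that $I_\delta\gtrsim\delta^{2-p}$.

\medskip
\noindent\textsc{Step 2}. \emph{A derivative.}
Apply $\partial$ and $\bar\partial$ alternately:
\[
w,\quad\partial w,\quad\bar\partial\partial w,\quad
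\partial\bar\partial\partial w,\quad\ldots,\quad(\bar\partial\partial)^jw=0 .
\]
Since $w\not\equiv0$, this list has a last member $f$ which is not identically
zero. It is a derivative of $w$ of order at most $2j-1$, and it is annihilated
by $\bar\partial$ or by $\partial$. So $f$ or $\bar f$ is holomorphic. Then
$|f|^p$ is subharmonic, and its circular means are nondecreasing and
eventually positive. By \eqref{eq-ann},
\[
1\lesssim\int_{\Gamma_\delta}|f|^p\diff s\lesssim\delta^{-1-(2j-1)p}I_\delta ,
\]
which is the remaining bound.

\medskip
Finally, if $u\in\PH^p_{N,\alpha}(\D)$, then
$\delta^{\alpha-a_{j,N}(p)}\lesssim
\int_{\Ann_\delta}|u|^p\rho^\alpha\diff A\to0$ as $\delta\to0$, and hence
$\alpha>a_{j,N}(p)$.
\end{proof}

\subsection{The extremal kernels}
For the converse, we use the kernels of \cite{BH},
\[
U_{j,N}(z):=\frac{(1-|z|^2)^{N+j-1}}{|1-z|^{2j}},\qquad j=0,\ldots,N.
\]

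\begin{lem}
$(0<p<+\infty)$ If $\alpha>b_{j,N}(p)$, then $U_{j,N}\in\PH^p_{N,\alpha}(\D)$.
\label{lem-U}
\end{lem}

\begin{proof}
With $\zeta:=1-z$, we have $\rho=\zeta+\bar\zeta-\zeta\bar\zeta$. Every
monomial $\zeta^m\bar\zeta^n$ in $\rho^{N+j-1}$ satisfies
$m,n\le N+j-1$ and $m+n\ge N+j-1\ge2j-1$. Thus the larger of $m-j$ and $n-j$
lies in $\{0,\ldots,N-1\}$, and $\partial^N\bar\partial^N$ annihilates
$\zeta^{m-j}\bar\zeta^{n-j}$. It follows that $U_{j,N}$ is $N$-harmonic.

Put $\gamma:=\alpha+(N+j-1)p$; the hypothesis says that $\gamma>-1$ and
$\gamma>2jp-2$. We parametrize $\D$ by $\zeta=2te^{\imag\phi}\cos\phi$, with
$0<t<1$ and $|\phi|<\pi/2$. Then $\rho=4t(1-t)\cos^2\phi$ and
$\diff A=4t\cos^2\phi\,\diff t\,\diff\phi$, so that
\[
\|U_{j,N}\|_{p,\alpha}^p
=\int_0^1t^{\gamma-2jp+1}(1-t)^\gamma\diff t
\int_{-\pi/2}^{\pi/2}(2\cos\phi)^{\gamma+(\gamma-2jp+2)}\diff\phi .
\]
All three exponents exceed $-1$, so this is finite.
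\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-saw}]
If $\PH^p_{N,\alpha}(\D)$ contains a nonzero function, of boundary order
$N-j$, say, then $\alpha>a_{j,N}(p)\ge\beta(N,p)$ by Theorem \ref{thm-order}
and \eqref{eq-abeta}. Conversely, if $\alpha>\beta(N,p)$, then the space
contains one of the kernels $U_{j,N}$, by Lemma \ref{lem-U}.
\end{proof}

\section{The cellular decomposition as an eigenspace decomposition}
\label{sec-cell}

\subsection{A triangular operator}
We conjugate the hyperbolic Laplacian $\rho^2\Delta$ by $\rho^{N-1}$:
\[
\Top[u]:=\rho^{N+1}\Delta(\rho^{1-N}u).
\]
Since $\partial\rho^{-\theta}=\theta\bar z\rho^{-\theta-1}$ and
$\partial\bar\partial\rho^{-\theta}=\theta(\theta+1)\rho^{-\theta-2}
-\theta^2\rho^{-\theta-1}$, the product rule gives
\[
\rho^{\theta+2}\Delta(\rho^{-\theta}w)=4\theta(\theta+1)w+\rho\Lop_\theta[w]
\]
(an instance of \cite[Proposition 2.1]{LPS}). With $\theta=N-k-1$, this reads
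\begin{equation}
\Top[\rho^kw]=\lambda_k\rho^kw+\rho^{k+1}\Lop_{N-k-1}[w],\qquad
\lambda_k:=4(N-k)(N-k-1).
\label{eq-T}
\end{equation}
The numbers $\lambda_0,\ldots,\lambda_{N-1}$ are distinct. Let $V_k$ be the
space of sums \eqref{eq-Alm} with $v_l=0$ for all $l<k$; in particular,
$V_N=\{0\}$. If $v$ is harmonic, then so is $\Lop_\theta[v]$, and
$\Lop_0[v]=0$. Applying \eqref{eq-T} to each Almansi term, we find that
\begin{equation}
(\Top-\lambda_k)V_k\subset V_{k+1},\qquad k=0,\ldots,N-1.
\label{eq-tri}
\end{equation}
Hence $\prod_k(\Top-\lambda_k)$ annihilates every $N$-harmonic function. This
reflects the known factorization of the conformal powers of the Laplacian on
Einstein manifolds (cf.\ \cite{Gov}).

\subsection{The eigenspaces}
It remains to check that $\Top$ preserves the weighted space, and to identify
its eigenvectors.

\begin{proof}[Proof of Theorem \ref{thm-cell}]
Let $u\in X:=\PH^p_{N,\alpha}(\D)$. By \eqref{eq-tri}, $\Top[u]$ is
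$N$-harmonic. By \eqref{eq-T} with $k=0$, we have
$|\Top[u]|\lesssim|u|+\rho|\partial u|+\rho|\bar\partial u|+\rho^2|\Delta u|$,
so Lemma \ref{lem-HL} gives
\[
|\Top[u](z)|^p\lesssim\rho(z)^{-2}\int_{\D(z,(1-|z|)/2)}|u(\xi)|^p
\diff A(\xi).
\]
In this integral, $\rho(z)\asymp\rho(\xi)$ and $|z-\xi|<1-|\xi|$. Multiplying
by $\rho(z)^\alpha$ and integrating in $z$ first, we obtain
$\|\Top[u]\|_{p,\alpha}\lesssim\|u\|_{p,\alpha}$. So $\Top$ acts on $X$, where
it is annihilated by a polynomial with the simple roots $\lambda_k$.
Therefore $X$ is the direct sum of the eigenspaces
$X_k:=\{u\in X:\,\Top[u]=\lambda_ku\}$, with the bounded projections
\[
\Pop_k:=\prod_{l:\,l\ne k}\frac{\Top-\lambda_l}{\lambda_k-\lambda_l}.
\]
If a nonzero $u\in X_k$ has boundary order $l$, then
$(\lambda_k-\lambda_l)u\in V_{l+1}$ by \eqref{eq-tri}, which forces $l=k$. In
view of \eqref{eq-w} and \eqref{eq-T}, $X_k$ thus consists precisely of the
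functions $\rho^kw\in X$ with $\Delta^{N-k}w=0$ and $\Lop_{N-k-1}[w]=0$. This
proves existence and uniqueness.

Now let $j:=N-k$. If $\alpha\le a_{j,N}(p)$, then $X_k=\{0\}$ by Theorem
\ref{thm-order}. Suppose that $\alpha>a_{j,N}(p)$. For $p\ge1$, we have
$\rho^k\in X$, and $\Pop_k[\rho^k]\ne0$ because, by \eqref{eq-tri}, the
polynomial in $\Top$ defining $\Pop_k$ induces the identity on $V_k/V_{k+1}$.
For $p<1$, Lemma \ref{lem-U} shows that $U_{j,N}=\rho^{N-1}P^j\in X$, where
$P:=\rho/|1-z|^2$ is the Poisson kernel. As $P$ is positive and harmonic with
$\rho|\partial P|=P$, we have $\rho^2\Delta(P^j)=4j(j-1)P^j$, which means that
$U_{j,N}\in X_k$. In either case, $X_k\ne\{0\}$.
\end{proof}

\section{Concluding remarks}

\subsection{A sharper form of uniqueness}
Take $3\delta=1-r$ in Theorem \ref{thm-order} and use \eqref{eq-abeta}. We
find that every $N$-harmonic function $u\not\equiv0$ on $\D$ satisfies
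\[
\liminf_{r\to1^-}\,(1-r)^{\beta(N,p)}\int_{r<|z|<1}|u|^p\diff A>0 .
\]
This strengthening of Theorem \ref{thm-saw} is stated without proof as
assertion (i) in Subsection 9.2 of \cite{BH}.

\subsection{Higher dimensions}
The proof of Theorem \ref{thm-order} carries over to the ball of $\R^n$,
$n\ge3$, for $p\ge\frac{n-2}{n-1}$. The first estimate in \eqref{eq-ann} then
has $\delta^{-n}$ in place of $\delta^{-2}$, and the second is unchanged. In
Step 1, a spherical harmonic replaces the exponential, and the bound for $p<1$
becomes $I_\delta\gtrsim\delta^{n-(n-1)p}$. In Step 2, let $h$ be the last
nonzero function among $w,\Delta w,\ldots,\Delta^{j-1}w$, and take $f=h$ if
$h$ is constant and $f=\nabla h$ otherwise. As $h$ is harmonic, $|f|^p$ is
subharmonic in the stated range of $p$, by a theorem of Stein and Weiss
\cite{SW}. This yields the uniqueness half of \cite[Theorem 1.2]{LPS}, again
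without the cellular decomposition.

\end{document}
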